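# The exceptional APN conjecture for every degree that is not a sum of two powers of 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubry, McGuire and Rodier conjectured that a polynomial which is almost perfect nonlinear (APN) on infinitely many extensions of its base field is equivalent to a Gold or a Kasami monomial. We prove this for every polynomial whose degree, after deleting affine terms, is not a sum of two powers of 2. This settles the Kasami–Welch degree case and all even degrees other than $2^i+2^j$, with no hypothesis on the lower terms.

## 1. Introduction

Cheng [Ch] determined when the function $\mathrm{Tr}(\alpha\,\sigma^{-1}(x)^3)$ on $\mathbb F_{q^2}$ is bent, for a certain permutation trinomial $\sigma$. This is a Kasami function in other coordinates. With $\bar x=x^q$, his inversion formula reads $\sigma^{-1}(x)=x^3/(x^2+x\bar x+\bar x^2)$. Substituting $x=\zeta y+\zeta^2\bar y$, with $\zeta$ of order 3, gives $\mathrm{Tr}(\alpha y^{4q^2-2q+1})$, one of the functions of Dillon and Dobbertin [DD]. The link with the Kasami exponent is also used in [W].

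The underlying question is whether the Gold and Kasami functions have any algebraic relatives that are really new. Its standard precise form is the conjecture below.

Let $F$ be a finite field of characteristic 2. For $f\in F[x]$ put
$$\Phi_f=f(x_1)+f(x_2)+f(x_3)+f(x_1+x_2+x_3),\qquad \Phi_n=\Phi_{x^n}.$$
The polynomial $f$ is *APN* on a field containing $F$ if $\Phi_f$ has no zero there with $x_1,x_2,x_3$ distinct. It is *exceptional APN* if it is APN on infinitely many finite extensions of $F$.

A polynomial $\sum a_ix^{2^i}$ is *additive*, and an additive polynomial plus a constant is *affine*. Affine terms do not change $\Phi_f$. We call $f$ *reduced* if it has none.

**Conjecture** [AMR]. Every exceptional APN polynomial is CCZ-equivalent to a Gold monomial $x^{2^s+1}$ or a Kasami monomial $x^{4^s-2^s+1}$.

### Previous results

- Hernando and McGuire [HM] proved the conjecture for monomials, building on Janwa, McGuire and Wilson [JMW].
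- Aubry, McGuire and Rodier [AMR] excluded odd degrees that are not Gold or Kasami numbers. They also excluded degrees $\equiv2\pmod4$ when $f$ has a term of odd degree.
- Agrinsoni, Janwa and Delgado [AJD1] settled the degrees $2^s+1$.
- The degrees $4^s-2^s+1$ had been treated only under additional hypotheses [FOR, DJ, AJD2].
- Rodier [R] and Caullery [Ca] treated many degrees $\equiv4\pmod8$, including 12 and 20.
- Degrees divisible by 8 were essentially open. Aubry, Herbaut and Issa [AHI] treated certain degrees $2^r(2^\ell+1)$ when the second coefficient is nonzero.

### The new result

**Theorem 1.** *Let $f\in F[x]$ be reduced and exceptional APN.*

*(a) $\deg f=2^ed$, where $d=2^s+1$ or $d=4^s-2^s+1$ for some $s\ge1$.*

*(b) If $d=4^s-2^s+1$ with $s\ge2$, then*
$$f=L_1\big(L_2(x)^d\big)+L_3(x)$$
*with $L_1\in F[x]$ additive and $L_2,L_3\in F[x]$ affine. Both $L_1$ and $L_2$ permute every sufficiently large finite extension on which $f$ is APN. On those fields $f$ is therefore extended-affine equivalent, and so CCZ-equivalent, to $x^d$.*

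**Thus the conjecture holds unless $\deg f$ is a sum of two powers of 2.** I do not prove it in those degrees. In view of [AMR, AJD1], only degrees $2^i+2^j$ with $i>j\ge2$ remain. There are $O(\log^2X)$ of these up to $X$, whereas the open degrees previously had positive density.

The difficulty in even degree is that the leading form $\Phi_d^{2^e}$ of $\Phi_f$ is not squarefree. Section 2 shows that the APN property nevertheless passes to the leading term, which gives (a). Sections 3–6 show that, once an outer additive factor is removed, $\Phi_f$ splits into factors with coprime leading forms. Section 7 shows that such splittings force (b).

Throughout, $k=\overline F$ and $\wp(x)=x^2+x$.

## 2. Passing to leading terms

Let $E$ be a nonprincipal ultraproduct of the finite extensions of $F$ on which $f$ is APN. Łoś's theorem and the Lang–Weil estimate give the following standard facts [Ax].

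- **(E1)** $f$ is APN on $E$. A polynomial over $F$ that is APN on $E$, or permutes $E$, does the same on infinitely many finite extensions of $F$.
- **(E2)** $E$ is perfect, $\wp(E)\ne E$, and every injective polynomial map $E\to E$ is surjective.
- **(E3)** Every absolutely irreducible variety over $E$ has a Zariski dense set of $E$-points.

If $P\in F[x]$ permutes $E$, then so does each of its composition factors over $F$. Moreover $P(x)+P(y)$ has no absolutely irreducible factor over $F$ other than $x+y$.

Let $K$ be the field of Hahn series over $E$ in $T^{-1}$, with real exponents and $|T|>1$. It is spherically complete. Write $\mathcal O$ and $\mathfrak m$ for its valuation ring and maximal ideal, and a bar for reduction.

The extension $K/E$ is regular. By (E3), a finite system of equations and inequations over $E$ that is solvable in $K$ is solvable in $E$. Hence **$f$ is APN on $K$**, and every polynomial permuting $E$ is injective on $K$.

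**Lemma 2.** *Let $g\in\mathcal O[X]$ have nonconstant reduction, and let $c\in\mathcal O$. If $g$ is injective on $c+\mathfrak m$, then $g(c+\mathfrak m)=g(c)+\mathfrak m$.*

*Proof.* Use induction on the multiplicity $\mu$ of $\bar c$ as a root of $\bar g-\bar g(\bar c)$. Let $u\in g(c)+\mathfrak m$. Then $g-u$ has exactly $\mu$ roots in $\overline K$, counted with multiplicity, at distance $<1$ from $c$. By spherical completeness, we can choose such a root $\xi$ and an element $b\in K$ with $|b-\xi|$ minimal. Then $b\in c+\mathfrak m$, and we must show that $b=\xi$.

Suppose not. Take $r\in K$ with $|r|=|b-\xi|$, and scale $g(b+rX)-u$ to a polynomial $h\in\mathcal O[X]$ with $\bar h\neq0$. Then $h$ is injective on $\mathcal O$, and $1\le\deg\bar h\le\mu$. By minimality, $\bar h$ has no root in $E$.

By (E2), there are distinct $c_1,c_2\in E$ with $\bar h(c_1)=\bar h(c_2)$. Each has multiplicity less than $\mu$ in this fibre. By induction $h(c_1+\mathfrak m)=h(c_2+\mathfrak m)$, contradicting injectivity. ∎

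**Corollary 3.** *Suppose $g\in\mathcal O[X]$ has nonconstant reduction, is injective on each residue class, and is at most $\nu$-to-one on $\mathcal O$. Then $\bar g$ is at most $\nu$-to-one on $E$.* ∎

Applying this to scalar multiples of $P(TX)$ and $P(T^{-1}X)$ gives:

**(2.1)** If $P\in F[x]$ permutes $E$ and $P(0)=0$, then its highest and lowest monomials permute $E$.

**Proof of Theorem 1(a).** Let $n=\deg f$ and $t\in E^*$. The fibres of
$$g(X)=T^{-n}\big(f(TX)+f(TX+Tt)\big)$$
on $K$ are the pairs $\{X,X+t\}$. The reduction of $g$ is a nonzero multiple of $X^n+(X+t)^n$. It is nonconstant because $n$ is not a power of 2.

By Corollary 3, $x^n$ is APN on $E$. So is $x^d$, where $d$ is the odd part of $n$. By (E1), $x^d$ is exceptional APN. The theorem of [HM] says that such an odd exponent is a Gold or Kasami number. ∎

## 3. Permutation polynomials attached to $f$

From now on
$$Q=2^s\ge4,\qquad d=Q^2-Q+1,\qquad \deg f=2^ed .$$
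Write
$$f=\sum_n A_n(x^{n+1})=\sum_{i,n}c_{i,n}x^{2^i(n+1)},$$
where $n$ runs over positive even integers and the $A_n$ are additive. Let $N$ be the largest $n$ with $A_n\neq0$.

### Removing the outer additive factor

Additive polynomials over a perfect field form a left and right Euclidean ring under composition [O]. So the $A_n$ have a common left factor of the form $L_1=\sum A_n\circ B_n$, with $B_n$ additive. Then $f=L_1\circ f_0$, and $f_0$ is APN wherever $f$ is. Replacing $f$ by a scalar multiple of $f_0$, we may assume that **$f$ is monic and $\sum A_n\circ B_n=x$** for suitable $B_n$. We will show that $f+L^d$ is then affine for some affine $L\in F[x]$.

For an additive polynomial $A=\sum a_ix^{2^i}$ and a scalar $b$, there is a unique additive $M$ such that
$$bA(x)=A^*(b)\,x+\wp(M(x)),\qquad A^*(b)=\sum_i(a_ib)^{2^{-i}}. \tag{3.1}$$
A nonzero linear form is never $\wp$ of a polynomial. Our normalization therefore implies:

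**(3.2)** $f'$ is nonconstant, and for each $b\in k^*$ some $A_n^*(b)$ is nonzero.

### The polynomials $\nabla_\beta$

Call $(i,n)$ a *term* if $c_{i,n}\neq0$. For real $\beta>-1$, put
$$\omega(\beta)=\max_{\text{terms}}\,2^i(n-\beta),$$
and let $\mathcal T_\beta$ be the set of terms attaining the maximum. These terms dominate in the expansion
$$(Tx+T^{-\beta}\epsilon)^{n+1}+(Tx)^{n+1}\in T^{n-\beta}\big(x^n\epsilon+\mathfrak m[\epsilon]\big)\qquad(|x|\le1). \tag{3.3}$$

Apart from finitely many *breakpoints* $\beta$, the set $\mathcal T_\beta$ is a single term. For $\beta$ near $-1$ it is the leading term $(e,d-1)$. As $\beta$ increases through a breakpoint, the dominant term changes from the member of $\mathcal T_\beta$ with largest $i$ to the member with smallest $i$.

The sign of $\omega(\beta)$ is that of $N-\beta$. At and near $\beta=N$, all dominant terms have $n=N$. For $\beta\ne N$ define
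$$\nabla_\beta(x)=\sum_{(i,n)\in\mathcal T_\beta}c_{i,n}^{\,2^{-i}}x^n\in F[x].$$
Its exponents satisfy
$$n=\beta+2^{-i}\omega(\beta). \tag{3.4}$$
They therefore have the form $\beta+2^j\gamma$, with $\gamma\neq 0$ and $j\geq 0$, and $j=0$ occurs.

**(3.5)** Let $\nabla$ be $\nabla_\beta$, or $\nabla_\beta+cx^\beta$ with $c\in k^*$ and $\beta$ a positive integer. Suppose $\nabla$ is not a monomial, and let $\mu=2^{v_2(\gamma)}$. Then all exponents of $\nabla$ are congruent modulo $\mu$, and every nonzero root has multiplicity exactly $\mu$.

Indeed, every exponent other than $\beta+\gamma$ is $\beta+t\gamma$ with $t$ an even integer. In particular $\gamma$ is rational with odd denominator. Dividing $\nabla$ by one of these other monomials gives $(V^2+c'x^r)^\mu$, with $V$ a Laurent polynomial, $c'\ne0$ and $r$ odd. The derivative of the bracket has no nonzero root.

**Lemma 4.** *For every $\beta\ne N$, the polynomial $\nabla_\beta$ permutes $E$.*

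*Proof.* The APN function $x^d$ is the identity on $E\cap\mathbb F_Q$, so this field is $\mathbb F_2$. Hence $x^{d-1}=x^{Q(Q-1)}$ permutes $E$. This proves the claim for $\beta$ near $-1$.

We proceed through the breakpoints in order. The exponent does not change at $N$. Let $\beta\neq N$ be a breakpoint, and let $x\ne y$ lie in $E$. Since $f$ is APN on $K$, the polynomial
$$T^{-\omega(\beta)}\big(f(Tx+T^{-\beta}\epsilon)+f(Tx)+f(Ty+T^{-\beta}\epsilon)+f(Ty)\big)$$
is injective in $\epsilon\in\mathcal O$. By (3.3), its reduction is
$$A(\epsilon)=\sum_{\mathcal T_\beta}c_{i,n}\big((x^n+y^n)\epsilon\big)^{2^i}.$$
This is nonzero, because $x^n\ne y^n$ for the term that dominates just before $\beta$. By Corollary 3 and (E2), $A$ is surjective on $E$.

By (3.1), $A(\epsilon)\equiv(\nabla_\beta(x)+\nabla_\beta(y))\epsilon$ modulo $\wp(E)$. Since $\wp(E)\ne E$, we get $\nabla_\beta(x)\ne\nabla_\beta(y)$. The term that dominates just after $\beta$ gives the highest or lowest monomial of $\nabla_\beta$, so (2.1) continues the induction. ∎

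We use the following theorem of Klyachko and Müller (see [M] and [Z, Proposition 2.5]). Suppose an indecomposable polynomial over $F$ has odd degree $\ell>1$ and permutes infinitely many finite extensions. Then $\ell$ is prime, and up to composition with linear polynomials it is a Dickson polynomial
$$D_\ell(x,a)=x^\ell+ax^{\ell-2}+\cdots.$$
Here $D_\ell(x,0)=x^\ell$. If $a\ne0$, then $\ell\nmid|F|^2-1$, so $\ell\ge5$.

**Lemma 5.** *Let $P\in F[x]$ have odd degree and permute $E$. Suppose $P(0)=0$ and $P$ is not a monomial.*

*(i) The gap between its two highest exponents is at most half the difference between its highest and lowest exponents.*

*(ii) If its lowest exponent is odd, it has a nonzero root whose multiplicity is not divisible by 4.*

*Proof.* We may divide the exponents by their greatest common divisor. Write $P=P_2\circ P_1$ over $F$, with $P_1$ monic and indecomposable and $P_1(0)=P_2(0)=0$. Then $P_1$ is not a monomial, so
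$$P_1=D_\ell(x+c,a)+D_\ell(c,a),\qquad (a,c)\ne(0,0).$$
If $a=0$, the roots of $P_1$ are simple. If $a\neq0$, then $D_\ell(x,a)=xV(x)^2$ with $xV$ squarefree, so the roots of $P_1$ have multiplicity at most 2. A nonzero root of $P_1$ thus has multiplicity $\operatorname{ord}_0P_2$ or $2\operatorname{ord}_0P_2$ in $P$. This proves (ii).

If $c\ne0$, the top gap of $P$ is 1, and $P_1$ has at least two nonzero roots counted with multiplicity. If $c=0$, the top gap is 2, and $P_1$ has $\ell-1\ge4$ such roots. All of these are roots of $P$, which proves (i). ∎

**Lemma 6.** *For $-1<\beta<N$, every exponent of $\nabla_\beta$ is $Q-1$ times a power of 2.*

*Proof.* This holds near $-1$. At a breakpoint $\beta<N$, the previously dominant term gives the lowest exponent $n_0$ of $\nabla_\beta$. It suffices to show that every exponent is $n_0$ times a power of 2.

Write $\nabla_\beta=P(x^b)$, where the exponents of $P$ have greatest common divisor 1. Then $P$ permutes $E$, and its exponents are $\beta'+2^j\gamma'$ with $\beta'=\beta/b$ and $\gamma'>0$. Its top gap exceeds half the difference between its extreme exponents, so $\deg P$ is even by Lemma 5(i).

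Not all exponents are even, so $\gamma'$ is a 2-adic unit. Hence the lowest exponent $m$ is odd and all others are even. In particular, the nonzero roots of $P$ are simple.

*Step 1: $m=1$.* Write $P=P_2\circ P_1$ as in Lemma 5. Since $P_1$ has a nonzero root, $\operatorname{ord}_0P_2=1$. Thus $P_1$ has a root of odd multiplicity $m$ at 0, and its other roots are simple. Its geometric monodromy group $\Gamma$ therefore contains an $m$-cycle with a fixed point. Its arithmetic monodromy group is primitive and normalizes $\Gamma$.

Suppose $m>1$. We use Jordan's classical argument. Choose a maximal proper subset $\Delta$ of the roots of the generic fibre, with $|\Delta|\ge2$, such that the pointwise stabilizer in $\Gamma$ of its complement is transitive on $\Delta$. Consider the translates of $\Delta$ under the arithmetic group.

By maximality, two distinct translates that meet cover all the roots. Primitivity provides such a pair, so $\Delta$ contains more than half the roots. Any two translates therefore meet, and the complement of $\Delta$ is a block. It must be a single point, so $\Gamma$ is doubly transitive. Then $(P_1(x)+P_1(y))/(x+y)$ is absolutely irreducible, a contradiction.

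*Step 2.* Now $b=n_0$ and $-1<\beta'<1$, and the exponents of $P$ are $2^j-(2^j-1)\beta'$. If $\beta'=0$, we are done. Otherwise, for each $j\ge1$ that occurs, $(2^j-1)\beta'$ is a nonzero integer of absolute value less than $2^j$. So all exponents other than 1 have the same 2-adic valuation $v_2(\beta')$. Thus
$$P=\alpha x+V(x)^R,$$
where $\alpha\neq 0$, $R\ge2$ is a power of 2, and $V$ has odd degree $u$. It remains to show that $u=1$.

Suppose $u>1$. Consider the roots $y$ of $P(Y)+P(x)$ in an algebraic closure of $k((1/x))$. They form $u$ groups of $R$ roots, according to the residue $\zeta$ of $y/x$, where $\zeta^u=1$. Any two roots satisfy $\alpha(y+y')=(V(y)+V(y'))^R$.

Roots in different groups have distance $|x|$. For distinct roots in the same group, $|V(y)+V(y')|=|x|^{u-1}|y+y'|$. Their distance is therefore $|x|^{-\sigma}$, where
$$\sigma=\frac{R(u-1)}{R-1}>0.$$
If $\zeta\ne1$, then $|V(y)+V(x)|=|x|^{1/R}$. So the $R$ roots of that group are conjugate over $k((1/x))$.

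Since $P'=\alpha$, distinct irreducible factors of $P(Y)+P(x)$ over $k$ have nonzero constant resultant in $Y$. Suppose two factors have $Y$-degrees $\delta,\delta'$, and have $\nu,\nu'$ roots in the group $\zeta=1$. The absolute value of their resultant gives
$$\delta\delta'=(1+\sigma)\nu\nu'.$$
Comparing with the factor $Y+x$ shows that every other factor has $\delta=(1+\sigma)\nu$. There cannot be two such factors, because $(1+\sigma)^2\ne1+\sigma$. So $(P(Y)+P(x))/(Y+x)$ is absolutely irreducible, a contradiction. ∎

## 4. The surface of the Kasami monomial

The factorization of $\Phi_d$ is known [JMW]. We need an explicit form of it, based on the classical substitution $x=\theta^{Q+1}$.

Put $I=\mathbb F_Q\setminus\mathbb F_2$. Give $\mathbb F_{Q^2}^2$ the Hermitian form $\langle v,w\rangle=v_1w_1^Q+v_2w_2^Q$. Let $\Omega$ be the set of unit vectors modulo $(Q+1)$-th roots of unity. Its elements are represented by
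$$(1,0),\qquad(0,1),\qquad (a,\nu(a+1))\quad(a\in I,\ \nu^{Q+1}=1),$$
so $|\Omega|=d-1$.

Put $\kappa(v,w)=\langle v,w\rangle^{Q+1}$. This equals 1 if $v=w$, equals 0 if $v\perp w$, and otherwise lies in $I$. For $a,b\in I$,
$$\kappa\big((a,a+1),(b,\nu(b+1))\big)=(a+b+1)^2+ab(a+1)(b+1)(\nu+\nu^{-1}).$$
For $\nu\neq1$ these two vectors are neither proportional nor orthogonal. Hence:

**(4.1)** As $\nu\ne1$ varies, this expression takes $Q/2$ distinct values in $I$, each twice.

Write $x_1=\theta_1^{Q+1}$ and $x_2=\theta_2^{Q+1}$, and put $X_v=(v_1\theta_1+v_2\theta_2)^{Q+1}$. Since $(Q+1)d=Q^3+1$, every orthonormal basis $v,v^\perp$ satisfies
$$X_v+X_{v^\perp}=x_1+x_2,\qquad X_v^d+X_{v^\perp}^d=x_1^d+x_2^d. \tag{4.2}$$
If $\theta_1/\theta_2\notin k$, the $X_v$ are distinct. They are then all the roots of $\Phi_d(x_1,x_2,X)$. Therefore
$$\Phi_d=(x_1+x_2)(x_1+x_3)(x_2+x_3)\prod_{\kappa\in I}Z_\kappa,\qquad Z_{a^2}=\prod_\nu\big(x_3+X_{(a,\nu(a+1))}\big).$$
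Multiplying $\theta_1$ or $\theta_2$ by $(Q+1)$-th roots of unity permutes the factors of $Z_\kappa$ transitively. So the $Z_\kappa$ are distinct irreducible forms in $k[x_1,x_2,x_3]$. Expanding $w$ in the basis $v,v^\perp$ gives
$$Z_{\kappa(v,w)}(X_v,X_{v^\perp},X_w)=0\qquad\text{when }\kappa(v,w)\in I. \tag{4.3}$$

Call a triple $\xi=(\xi_1,\xi_2,\xi_3)$ over an extension of $k$ *general* if some $Z_\kappa$ vanishes at $\xi$, $\xi_2\neq0$, and $\xi_1/\xi_2\notin k$. Nonzero scalar multiples of general triples are general.

**Lemma 7.** *Let $\xi$ be general. Let $\nabla$ be either $\nabla_\beta$ with $\beta\neq N$, or $\nabla_\beta+cx^\beta$ with $c\in k^*$ and $\beta$ an integer satisfying $0<\beta<N$. Then $\nabla(\xi_1),\nabla(\xi_2),\nabla(\xi_3)$ are not all equal.*

*Proof.* Suppose they are equal. For some $a\in I$ and some $\pi$ transcendental over $k$,
$$\xi_1/\xi_2=\pi^{Q+1},\qquad \xi_3/\xi_2=(a\pi+a+1)^{Q+1}=(a+1)^2+a(a+1)\pi+\cdots.$$
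Extend the $\pi$-adic absolute value of $k(\pi)$ to $k(\pi,\xi_2)$. Then $|\xi_1|<|\xi_2|=|\xi_3|$. If $|\xi_2|\ne1$, the highest or lowest monomial of $\nabla$ gives $|\nabla(\xi_1)|<|\nabla(\xi_2)|$. So $|\xi_2|=1$.

Let $n_0$ be the lowest exponent of $\nabla$. The common value has absolute value $|\pi|^{(Q+1)n_0}$. Hence $\xi_2$ and $\xi_3$ are close to nonzero roots $r_2,r_3\in k$ of $\nabla$. By (3.5),
$$|\xi_j-r_j|=|\pi|^{(Q+1)n_0/\mu}\qquad(j=2,3).$$
But $\xi_3/\xi_2$ has distance at least $|\pi|$ from every constant. Thus $\mu\ge(Q+1)n_0$. All exponents are congruent to $n_0$ modulo $\mu$, so they have the same 2-part $2^r$, and $\mu\ge(Q+1)2^r$.

If $\nabla=\nabla_\beta$, write it as $P(x^{2^r})$. Then $P$ permutes $E$ and has only odd exponents. Its nonzero roots have multiplicity $\mu/2^r$, which is divisible by 4. This contradicts Lemma 5(ii).

In the other case $n_0=\beta$. By Lemma 6, any exponent of $\nabla_\beta$ equals $(Q-1)2^r$. It is also at least $n_0+\mu$, which is impossible. ∎

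## 5. A connectedness statement

Let $k'$ be an algebraic closure of $k(y)$, with $y$ transcendental. Let $K'$ be the Hahn field over $k'$ in $T^{-1}$, with real exponents. It is complete and algebraically closed. We use two standard facts about an irreducible closed surface $W$ in affine space over $K'$.

- **(G1)** The residues of the integral points of $W$ form a Zariski closed set, which is empty or of pure dimension 2. It is the special fibre of the flat closure of $W$; see [G, §§4–5].
- **(G2)** If $W$ meets each member of a nested family of concentric closed polydiscs whose radii have positive limits, then it meets their intersection. This follows from compactness of affinoid Berkovich spaces [B] and the affinoid Nullstellensatz.

**Proposition 8.** *Let $\mathbf p\in K'^3$ be a zero of $\Phi_f$. Suppose $\mathbf p/T$ is integral and has general residue $\xi$. If an irreducible component $W$ of $\{\Phi_f=0\}$ has a point at distance less than $|T|$ from $\mathbf p$, then $\mathbf p\in W$.*

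*Proof.* We show that $W$ meets arbitrarily small polydiscs
$$\mathcal B_\beta=\{\mathbf p+T^{-\beta}\epsilon:\ |\epsilon_1|,|\epsilon_2|,|\epsilon_3|\le1\}.$$
Put $\Delta_n=\Phi_{n+1}+\Phi_{n+1}(\mathbf p)$, so that $\sum A_n(\Delta_n)=0$ on $W$. By (3.3), the reduction of $T^{\beta-n}\Delta_n$ on $\mathcal B_\beta$ is
$$\ell_n(\epsilon)=\sum_{j=1}^3(\xi_j^n+\xi_4^n)\epsilon_j,\qquad \xi_4=\xi_1+\xi_2+\xi_3.$$
This linear form is nonzero because $\xi_1^n\ne\xi_2^n$.

*Auxiliary functions.* At $\beta=N$, the reduced equation can define several parallel planes. The following functions let us select the one through the origin.

Let $U=\ker A_N^*\subset k$, a finite $\mathbb F_2$-space. For $a\in U$, use (3.1) to write $aA_n(x)=A_n^*(a)x+\wp(M_{n,a}(x))$, and set
$$Y_a=\sum_nM_{n,a}(\Delta_n).$$
Then $Y_a$ is additive in $a$, and on $W$ we have
$$\wp(Y_a)=\sum_nA_n^*(a)\Delta_n. \tag{5.1}$$
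For $a\ne0$, let $n(a)$ be the largest $n$ with $A_n^*(a)\ne0$. It exists by (3.2), and $0<n(a)<N$. Put $n(0)=-\infty$. The conditions $n(a)<\beta$ and $n(a)\le\beta$ define subspaces $U_{<\beta}$ and $U_{\le\beta}$.

On $W\cap\mathcal B_\beta$, equation (5.1) gives $|Y_a|\le1$ for $a\in U_{\le\beta}$. For $a\in U_{<\beta}$, the residue of $Y_a$ lies in $\mathbb F_2$. If that residue is zero, then $|Y_a|\le|T|^{n(a)-\beta}$.

Call $\beta>-1$ *attained* if some point of $W\cap\mathcal B_\beta$ has $|Y_a|<1$ for all $a\in U_{<\beta}$. By hypothesis, the attained values form a nonempty initial interval. If it is unbounded, then $\mathbf p\in W$.

Otherwise let $\beta$ be its supremum. Apply (G2) to the graph over $W$ of the functions $Y_a$ with $0\ne a\in U_{<\beta}$, using the polydiscs
$$\mathcal B_{\beta'}\times\prod_a\{|Y_a|\le|T|^{n(a)-\beta'}\},\qquad\beta'\uparrow\beta.$$
This shows that $\beta$ is attained. We will find a point of $W\cap\mathcal B_\beta$ with
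$$|\epsilon|<1,\qquad |Y_a|<1\quad\text{for all }a\in U_{\le\beta}. \tag{5.2}$$
A slightly larger value is then attained, which is a contradiction.

*Case $\beta=N$.* The reduction of $W\cap\mathcal B_N$ lies in the disjoint union of the planes $\ell_N=u$, for $u\in\ker A_N$. On such a plane, $Y_a$ has residue $M_{N,a}(u)$.

If $u\neq0$, one of these residues is nonzero. To see this, take a separable additive $M$ whose kernel is an index-two subgroup of $\ker A_N$ avoiding $u$, normalized by $M(u)=1$. Then $\wp(M)$ is separable with kernel $\ker A_N$. So $aA_N=\wp(M^{2^i})$ for some $a\neq 0$ and $i\ge 0$. This $a$ lies in $U$ and has $M_{N,a}(u)=1$.

Since $N$ is attained, the reduction meets the plane $\ell_N=0$. By (G1) it contains that plane, and hence the origin. This gives (5.2).

*Case $\beta\ne N$.* Choose a basis $a_1,\dots,a_h$ of a complement of $U_{<\beta}$ in $U_{\le\beta}$, where possibly $h=0$. If $h>0$, then $\beta$ is an integer with $0<\beta<N$, and the elements $c_j=A_\beta^*(a_j)$ are independent over $\mathbb F_2$.

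Let $\eta_j$ be the residue of $Y_{a_j}$. The residues $(\epsilon,\eta)$ lie in the set $H\subset k'^{\,3+h}$ defined by
$$\Psi_0:=\sum_{\mathcal T_\beta}c_{i,n}\ell_n(\epsilon)^{2^i}=0,\qquad \Psi_j:=\wp(\eta_j)+c_j\ell_\beta(\epsilon)=0\quad(1\le j\le h).$$
We claim that $H$ is irreducible of dimension 2.

By the Euclidean algorithm for additive polynomials, additive changes of coordinates in source and target bring $\Psi$ to diagonal form. If all diagonal entries are nonzero monomials, the claim follows. Otherwise some entry $A$ has $A^*(b)=0$ for some $b\ne0$. Undoing the coordinate changes and using (3.1), we obtain a nontrivial combination
$$\sum_{j=0}^hb_j\Psi_j\in\wp\big(k'[\epsilon,\eta]\big).$$
By (3.1), this means that
$$\sum_{\mathcal T_\beta}(b_0c_{i,n})^{2^{-i}}\ell_n+\sum_{j\ge1}b_jc_j\ell_\beta+\sum_{j\ge1}(b_j^{1/2}+b_j)\eta_j=0.$$
So $b_1,\dots,b_h\in\mathbb F_2$, and independence of the $c_j$ forces $b_0\ne0$. Put $c=\sum_{j\ge1} b_jc_j\in k$. The polynomial
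$$\sum_{\mathcal T_\beta}(b_0c_{i,n})^{2^{-i}}x^n+cx^\beta$$
takes the same value at $\xi_1,\dots,\xi_4$. The last term is absent when $c=0$.

Since $k'^*$ is divisible and $\omega(\beta)\neq0$, there is a homomorphism $\chi:\mathbb R\to k'^*$ with $\chi(\omega(\beta))=b_0$. Put $\lambda=\chi(1)$. By (3.4), $b_0^{2^{-i}}=\lambda^n/\chi(\beta)$ for $(i,n)\in\mathcal T_\beta$. Hence $\nabla_\beta+cx^\beta$ takes the same value at all the $\lambda\xi_j$. This contradicts Lemma 7 and proves the claim.

Now adjoin further coordinates $Y_a$, with $a$ running over a basis of $U_{<\beta}$. The reduction of the resulting graph over $W$ lies in $H\times\mathbb F_2^{\dim U_{<\beta}}$. It meets $H\times\{0\}$ because $\beta$ is attained. By (G1) it contains $H\times\{0\}$, and hence the origin. This gives (5.2). ∎

## 6. The factors of $\Phi_f$

The leading form of $\Phi_f$ is $\Phi_d^{2^e}$. For an irreducible factor $G$ of $\Phi_f$ over $k$, let $G^{\rm top}$ be its leading form, and put
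$$S_G=\{\kappa\in I:\ Z_\kappa\mid G^{\rm top}\}.$$

**Proposition 9.** *The nonempty sets $S_G$ partition $I$, and each has fewer than $Q/2$ elements. If $S_G\neq\varnothing$, then up to a scalar*
$$G^{\rm top}=\prod_{\kappa\in S_G}Z_\kappa^{2^e}.$$

*Proof.* Embed $k(x_1,x_2)$ in $K'$ by $x_1=Ty$ and $x_2=T(y+1)$. Put $p(z)=f(z)+f(z+T)$, and let $\mathcal R$ be the set of roots of
$$\Phi_f(x_1,x_2,z)=p(z)+p(x_1).$$
These roots are simple, because $p'\ne0$ by (3.2) and $p(x_1)$ is transcendental over $k(T)$.

Define $X_v$ using $\theta_1^{Q+1}=y$ and $\theta_2^{Q+1}=y+1$. For each $v\in\Omega$, there is a *cluster* $\mathcal R_v$ of exactly $2^e$ roots $z$ for which $z/T$ has residue $X_v$. Since $\deg p<2^ed$, fewer than $2^e$ roots lie outside the clusters.

Let $z\in\mathcal R_v$ and $z'\in\mathcal R_w$, with $\kappa(v,w)\in I$. We claim that
$$G(z,z+T,z')=0\iff\kappa(v,w)\in S_G. \tag{6.1}$$
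The residue triple $(X_v,X_{v^\perp},X_w)$ is general. It lies on $Z_{\kappa(v,w)}$ and on no other factor of $\Phi_d$. This gives the forward implication. Conversely, if $\kappa(v,w)\in S_G$, then $G(z,z+T,\cdot)$ has a root in $\mathcal R_w$. Proposition 8 then gives $G(z,z+T,z')=0$.

The roots are simple, so each $\kappa$ belongs to exactly one factor $G$, and that factor has multiplicity one. Hence $Z_\kappa^{2^e}\mid G^{\rm top}$ for $\kappa\in S_G$.

By (E3), a factor with $S_G\neq\varnothing$ cannot be defined over $F$, even after scaling. So it has a distinct Frobenius conjugate. The two factors have disjoint sets of the same size, which gives $|S_G|\le(Q-2)/2$.

It remains to exclude the three linear factors from $G^{\rm top}$. Permuting $x_1,x_2,x_3$ permutes the factors with $S_G\neq\varnothing$, so it suffices to exclude $x_1+x_3$ for all of them. For $z\in\mathcal R$ put
$$\mathcal N(z)=\{z'\in\mathcal R:\ G(z,z+T,z')=0\}.$$
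The elements of $\mathcal N(x_1)$ are conjugate over $k(x_1,x_2)$. Therefore the size of the symmetric difference,
$$\delta=|\mathcal N(x_1)\,\triangle\,\mathcal N(z)|,$$
is the same for every $z\in\mathcal N(x_1)$.

Let $v=(1,0)$, so that $x_1\in\mathcal R_v$. Take $a^2\in S_G$, put $w=(a,a+1)$, and let $z\in\mathcal R_w$. Each $u_\nu=(a,\nu(a+1))$ has $\kappa(v,u_\nu)\in S_G$. Since $|S_G|<Q/2$, (4.1) gives at least two $\nu$ with $\kappa(w,u_\nu)\in I\setminus S_G$.

By (6.1), $\mathcal N(x_1)\setminus\mathcal N(z)$ contains two clusters. Exchanging the roles of $v$ and $w$, so does $\mathcal N(z)\setminus\mathcal N(x_1)$. Thus $\delta\ge4\cdot2^e$.

If $x_1+x_3$ divided $G^{\rm top}$, then $\mathcal N(x_1)$ would contain some $z\in\mathcal R_v$. By (6.1), $\mathcal N(x_1)$ and $\mathcal N(z)$ would agree on every cluster except possibly $\mathcal R_v$ and $\mathcal R_{v^\perp}$. This would give $\delta<3\cdot2^e$, a contradiction. ∎

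## 7. Proof of Theorem 1(b)

Put $M=2^e(d-1)$. For a monic affine polynomial $L$ of degree $2^e$, the inequality $Q\ge4$ gives
$$L^d=L\cdot(L^Q)^{Q-1}=x^ML+(\text{terms of degree}<M).$$
We can therefore choose $L\in F[x]$ so that $r=f+L^d$ has no term of degree $M$ or $M+2^i$ with $0\le i\le e$.

Suppose that $r$ is not affine. Let $D$ be its largest exponent that is neither 0 nor a power of 2. Then
$$D<2^ed,\qquad D\ne M,\qquad D\ne M+2^i\quad(0\le i<e). \tag{7.1}$$

### An ideal containing $\Phi_D$

We compare homogeneous components, as in [AMR]. Take $G$ with $S_G\ne\varnothing$, and write $\Phi_f=GH$. Put $Z=\prod_{\kappa\in S_G}Z_\kappa$ and $Z'=\Phi_d/Z$. By Proposition 9, we may scale $G$ and $H$ so that their leading forms are the coprime forms $Z^{2^e}$ and $Z'^{\,2^e}$.

Raise the coefficients of $Z$ and $Z'$ to the power $2^e$, and substitute $L(x_j)$ for $x_j$. This gives polynomials $G_0,H_0$ with the same leading forms as $G,H$, and $G_0H_0=\Phi_{L^d}$. Hence
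$$\Phi_r=GH+G_0H_0.$$
Let $G_1$ and $H_1$ be the components of $G+G_0$ and $H+H_0$ in degrees $\deg G-j$ and $\deg H-j$. Here $j\ge1$ is chosen minimal so that they are not both zero. By coprimality and degrees, $Z^{2^e}H_1+Z'^{\,2^e}G_1\neq0$. It is therefore the leading form of $\Phi_r$. Consequently
$$\Phi_D\in\big(Z^{2^e},Z'^{\,2^e}\big). \tag{7.2}$$

### Local consequences

Put $\rho(X)=X^D+(X+1)^D$. Let $\theta(\tau)=(1+\tau^{Q+1})^{1/(Q+1)}\in k[[\tau^{Q+1}]]$, with constant term 1. For $a\in I$, set
$$\mathsf X_a(\tau)=\big(a\theta(\tau)+(a+1)\tau\big)^{Q+1}=a^2+a(a+1)\tau+\cdots.$$
For $a,b\in I$, substitute
$$(x_1,x_2,x_3)=\big(\mathsf X_a(\tau),\ \mathsf X_a(\tau)+1,\ \mathsf X_b(\tau')\big).$$
By (4.2), $\Phi_d$ becomes $\varphi(\tau^{Q+1})+\varphi(\tau'^{\,Q+1})$, where $\varphi(t)=(1+t)^d+t^d$. This is a unit of $k[[\tau,\tau']]$ times
$$\tau^{Q+1}+\tau'^{\,Q+1}=\prod_\nu(\tau'+\nu\tau).$$
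For $\nu\neq 1$, (4.3) shows that $\tau'+\nu\tau$ divides the image of the form $Z_\kappa$ whose index is the value in (4.1).

Choose $G$ so that $S_G$ contains one of those $Q/2$ values. It misses another, since $|S_G|<Q/2$. Up to units, $Z$ and $Z'$ then become squarefree binary forms $z,z'$, each of degree at least 2, with degrees summing to $Q+1$. By (7.2),
$$\rho(\mathsf X_a(\tau))+\rho(\mathsf X_b(\tau'))\in\big(z^{2^e},z'^{\,2^e}\big).$$
Taking constant terms gives:

**(A)** $\rho$ is constant on $I$.

Now take $a=b$, and let $l$ be the order of $\rho(X)+\rho(a^2)$ at $a^2$. The ideal is homogeneous, so it contains $\tau^l+\tau'^{\,l}$. One of $z,z'$ has degree at least $Q/2+1$. If $l<2^e(Q/2+1)$, the $2^e$-th power of the other must divide $\tau^l+\tau'^{\,l}$. Hence:

**(B)** If $l<2^e(Q/2+1)$, then $2^e\mid l$ and $l$ is not a power of 2.

### No exponent $D$ is possible

Write $D=2^v(1+Rm)$, with $m$ odd and $R\ge2$ a power of 2. Then $\rho=\rho_1^{2^v}$, where $\rho_1=X^{1+Rm}+(X+1)^{1+Rm}$.

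Choose $x_0=a^2\in I$ so that $g=(x_0+1)/x_0$ generates $\mathbb F_Q^*$. Modulo $t^{2R}$, the polynomial $\rho_1(x_0+t)+\rho_1(x_0)$ involves only $t$, $t^R$ and $t^{R+1}$. Up to nonzero factors, their coefficients are
$$1+g^{Rm},\qquad 1+g^{Rm-R+1},\qquad 1+g^{Rm-R}.$$

*Suppose $Q-1\nmid m$.* Then $l=2^v$, and (B) forces $2^v\ge2^eQ$. Since $D<2^ed$, we get $1+Rm\le Q-1$. The polynomial $\rho_1$ has degree $Rm$, and by (A) it is constant on $Q-2$ points. So $1+Rm=Q-1$. The bound on $D$ now forces $2^v=2^eQ$. Thus $D=M$, contrary to (7.1).

*Suppose $Q-1\mid m$.* Since $2^vRm<2^ed<2M$, we have $2^vR\le2^eQ$. Equality would give $m=Q-1$ and $D=M+2^v$ with $v<e$, contrary to (7.1). Hence $2^vR\le2^eQ/2$.

If $g^{R-1}\ne1$, then $l=2^vR$, which contradicts (B). Otherwise $R\ge Q$, so $v<e$ and $l=2^v(R+1)$. This is less than $2^e(Q/2+1)$ and is not divisible by $2^e$, again contradicting (B).

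So $r$ is affine. Restoring the outer additive factor removed in Section 3 gives
$$f=L_1(L_2(x)^d)+L_3(x).$$

### The affine maps are permutations

Let $f$ be APN on a finite extension $F'$ with $|F'|>2$. If $L_2(c)=L_2(0)$ for some $c\in F'^*$, then $f(x+c)+f(x)$ is constant, which is impossible. So $L_2$ permutes $F'$.

Suppose $L_1(c)=0$ for some $c\in F'^*$. Since $\Phi_d$ is squarefree, Eisenstein's criterion applied to $cx_0^d+\Phi_d$ shows that $\Phi_d+c$ is absolutely irreducible. If $F'$ is sufficiently large, this polynomial has a zero over $F'$ by Lang–Weil. The three coordinates of that zero are distinct, and their preimages under $L_2$ give a zero of $\Phi_f$. This contradicts the APN property, so $L_1$ permutes $F'$. ∎

**Remark.** The proof does not cover the degrees $2^e(2^s+1)$, because the analogue of Lemma 7 fails there. The components of the Gold surface are planes, and an additive permutation polynomial can take equal values at the coordinates of a general point of such a plane.
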